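# Point-counting identities under base extension: a proof without étale cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossmann proved that an identity between point counts, with rational functions as coefficients, that holds at a density-one set of places of a number field also holds over all finite extensions of almost all residue fields. His proof rests on Grothendieck's trace formula and generic base change for ℓ-adic cohomology. We give a short proof that uses no étale cohomology and no ℓ-adic sheaves. It is an induction on dimension whose inputs are classical facts about curves and Chebotarev's theorem.

## 1. Introduction

Let $k$ be a number field with ring of integers $\mathfrak o$. For a finite place $v$, let $\mathfrak K_v$ be the residue field, $q_v$ its cardinality, and $\mathfrak K_v^{(f)}$ its extension of degree $f$. Write $\mathbf T=(T_1,\dots,T_m)$.

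**Theorem 1** (Rossmann [Ro, Theorem 3.2]). *Let $V_1,\dots,V_r$ be $\mathfrak o$-schemes of finite type. Let $W_1,\dots,W_r\in\mathbb Q(T_0,\mathbf T)$ be regular at $(q,\mathbf T)$ for every integer $q>1$. Suppose that*
$$\sum_{i=1}^r \#V_i(\mathfrak K_v)\,W_i(q_v,\mathbf T)=0$$
*for all $v$ in a set $P$ of places of density $1$. Then there is a finite set $S$ of places such that*
$$\sum_{i=1}^r \#V_i(\mathfrak K_v^{(f)})\,W_i(q_v^f,\mathbf T)=0\qquad\text{for all } v\notin S\text{ and all } f\ge1 .$$

The stability results for local zeta functions in [Ro] follow by applying this theorem to the difference of two explicit formulae. The separatedness assumed in [Ro] is not needed.

### Previous work

The prototype is Serre's theorem [Se, Theorem 1.3], which compares the point counts of two schemes over $\mathbb Z$. The proof of Serre and Rossmann is the only one I know. It writes $\#V(\mathfrak K_v^{(f)})$ as the value at $\mathrm{Frob}_v^f$ of a virtual ℓ-adic character unramified outside a finite set, and then applies Chebotarev's theorem. The second step is short. The first contains the difficulty: it requires ℓ-adic cohomology with compact support, the trace formula, and generic base change [Se, Theorems 4.2 and 4.13]. The same method underlies the congruence results in [Se, Chapter 6] and [Dv].

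Johnson [Jo] used Jacobians in place of étale cohomology to prove that point counts modulo $n$ are definable in families over pseudofinite fields. A definability statement allows exceptional characteristics that depend on $n$. For Theorem 1, one finite exceptional set must serve for arbitrarily large moduli.

### What is new

The contribution is the proof. Chebotarev's theorem does not need a character. It needs only an ℓ-adically continuous class function, and we show directly that continuity is preserved by summation over the points of a scheme (Proposition 5).

Modulo $\ell^j$, a continuous function is a class function on a finite group $G$. Its sum over a curve is therefore a linear combination of twisted point counts of a covering curve, divided by $|G|$. Weil's formula shows that these counts are continuous, and division by $|G|$ preserves continuity.

The standard proof of the trace formula [De] also reduces to Weil's formula for curves. That reduction uses derived direct images, proper base change, constructibility, perfect complexes and noncommutative traces. Here these tools, and generic base change, are replaced by the three lemmas and the induction below. The price is that we construct no Galois representation, which Theorem 1 does not require.

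Several ideas are borrowed. Fibring into curves is the standard dévissage, as in [De]. Counting Frobenius classes by twisting is classical; see [Bo]. The use of Jacobians to avoid cohomology appears in [Jo]. The term "Frobenian" is Serre's, and the final deduction in §6 follows Serre and Rossmann.

## 2. Classical inputs

Fix a prime $\ell$; one may take $\ell=2$. **The letter $n$ always denotes a power of $\ell$.** Apart from generic and geometric fibres, schemes are of finite type over $\mathbb Z$.

A *cover* is a finite étale morphism. A *$G$-cover* $Y\to X$ is a cover with an action of a finite group $G$ by $X$-automorphisms that is simply transitive on geometric fibres. We use the Galois theory of covers [SGA1, V], Chebotarev's density theorem, and three further facts. None depends on étale cohomology.

**(W) Weil's formula** [Mi, Proposition 11.2]. Let $C$ be a smooth connected projective curve over an algebraically closed field of characteristic different from $\ell$, with Jacobian $J$. Let $\alpha\colon C\to C$ be a nonconstant morphism with zero differential. Then
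$$\#\operatorname{Fix}(\alpha)\equiv 1+\deg\alpha-\operatorname{tr}(\alpha_*\mid J[n])\pmod n .$$
Here $\alpha_*$ is push-forward of divisor classes, acting on the free $\mathbb Z/n$-module $J[n]$. The condition on the differential makes the graph of $\alpha$ transversal to the diagonal.

**(J) Jacobians in families** [SGA1, X.1.2], [BLR, §9.4, Proposition 4, and §7.3]. Let $C\to B$ be smooth and projective of relative dimension $1$, with Stein factorisation $C\to E\to B$. Then $E\to B$ is a cover, and $C\to E$ is a smooth projective curve with connected geometric fibres. The Jacobians of these fibres form an abelian scheme $J=\operatorname{Pic}^0_{C/E}$ over $E$. If $\ell$ is invertible on $B$, then $J[n]\to E$ is a cover.

**(A) Abhyankar's lemma** [SGA1, XIII, §5], [St, Tags 0EYG and 0EYH]. Let $M$ be a regular scheme and $D\subset M$ a regular divisor whose generic points have residue characteristic $0$. Let $Y\to M\setminus D$ be any cover; it is automatically tame along $D$. The normalisation $C$ of $M$ in $Y$ is finite over $M$ and restricts to $Y$ over $M\setminus D$. Étale locally on $M$, it is a disjoint union of morphisms
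$$\operatorname{Spec}R[u]/(u^\nu-s)\longrightarrow\operatorname{Spec}R,$$
where $s$ is an equation of $D$ and $\nu\ge1$.

## 3. Continuous functions

A *function on $X$* means a function on the disjoint union of the sets $X(\mathbb F_q)$, over all prime powers $q$.

Given $Y\to X$ and $x\in X(\mathbb F_q)$, let $Y_x$ be the set of $\overline{\mathbb F}_q$-points of $Y$ above $x$. The $q$-th power map induces a permutation $F$ of $Y_x$, which commutes with all $X$-morphisms. If $Y\to X$ is a $G$-cover, each $y\in Y_x$ satisfies $Fy=gy$ for a unique $g\in G$. As $y$ varies, $g$ runs through a conjugacy class $\mathrm{Fr}_x$.

**Definition.** A function $\varphi$ on $X$ is *Frobenian* if there are a finite group $G$ and a $G$-cover of $X$ such that $\varphi(x)$ depends only on $\mathrm{Fr}_x$. An integer-valued function $\varphi$ on $X$ is *continuous* if $\varphi\bmod n$ is Frobenian for every $n$.

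The cover may depend on $n$, but it must be a cover of all of $X$. We record three properties.

* **(a)** Any function of finitely many Frobenian functions is Frobenian: take the fibre product of the covers. Hence continuous functions form a ring. Their restrictions to subschemes are continuous.
* **(b)** If $\varphi$ is integer-valued and $a\varphi$ is continuous for an integer $a\ne0$, then $\varphi$ is continuous. Indeed, if $\ell^j$ exactly divides $a$, then $a\varphi\bmod \ell^jn$ determines $\varphi\bmod n$.
* **(c)** If $\ell$ is invertible on $X$, the function $q$ is continuous. Indeed, $q\bmod n$ is the Frobenius element of the $(\mathbb Z/n)^\times$-cover of primitive $n$-th roots of unity.

**Lemma 2.** *Let $B$ be connected. Fix finitely many covers $E_i\to B$ and finitely many $B$-morphisms between them. For $b\in B(\mathbb F_q)$, consider the structure formed by the finite sets $(E_i)_b$, the induced maps, and the permutations $F$. Its isomorphism class is a Frobenian function of $b$.*

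*Proof.* Choose a connected Galois cover $B'\to B$ that splits every $E_i$. Given $\gamma\in\mathrm{Fr}_b$, choose $\beta\in B'_b$ with $F\beta=\gamma\beta$. Evaluation at $\beta$ gives bijections $\operatorname{Hom}_B(B',E_i)\to(E_i)_b$. They respect the given morphisms and identify $F$ with precomposition by $\gamma$. So $\gamma$ determines the structure up to isomorphism. ∎

## 4. Summation over curves

For a morphism $X\to B$ and an integer-valued function $\varphi$ on $X$, define a function on $B$ by
$$(\Sigma_{X/B}\,\varphi)(b)=\sum_{x\in X(\mathbb F_q),\ x\mapsto b}\varphi(x)\qquad(b\in B(\mathbb F_q)).$$

Call $X\to B$ *elementary* in either of the following cases.

* **Type 0.** $B$ is connected and $X\to B$ is a cover.
* **Type 1.** $B=\operatorname{Spec}A$ for a regular domain $A\supset\mathbb Z[1/\ell]$, and $X$ is a cover of $U=\operatorname{Spec}A[t,1/h]$. Here $h\in A[t]$ is monic, and $h$ and its derivative $h'$ generate the unit ideal.

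**Lemma 3.** *Let $X\to B$ be elementary, let $Y\to X$ be any cover, and let $g$ be an $X$-automorphism of $Y$. Then*
$$\tau_g(b)=\#\{y\in Y_b: Fy=gy\}$$
*is continuous on $B$.*

*Proof.* For type 0, apply Lemma 2 to $Y$ and $g$. Now assume type 1.

*Compactification.* The complement of $U$ in $\mathbb P^1_B$ is $D=\{h=0\}\sqcup\{\infty\}$, which is a cover of $B$. Thus $D$ is regular and its generic points have characteristic $0$. So (A) applies to the normalisation $C$ of $\mathbb P^1_B$ in $Y$.

Consider a chart as in (A). Since $D$ is étale over $B$, the map $s\colon\operatorname{Spec}R\to\mathbb A^1_B$ is étale along $s=0$. Its base change by the $\nu$-th power map of $\mathbb A^1_B$ is
$$u\colon\operatorname{Spec}R[u]/(u^\nu-s)\to\mathbb A^1_B,$$
which is therefore étale along $u=0$. Away from these loci, $C$ equals $Y$. Hence $C\to B$ is smooth of relative dimension $1$, and it is projective because $C$ is finite over $\mathbb P^1_B$. The reduced boundary $Z=C\setminus Y$ is locally $\{u=0\}$, so it is a cover of $B$.

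*Counting.* Let $E$ and $J$ be as in (J). By functoriality, $g$ acts compatibly on $C$, $Z$, $E$ and $J$. Fix $n$ and $b\in B(\mathbb F_q)$. The geometric fibre $C_b$ is a disjoint union of connected curves $C_e$, for $e\in E_b$, with Jacobians $J_e$, and
$$J[n]_b=\bigsqcup_{e\in E_b}J_e[n].$$
Both $g$ and $F$ act on this set by acting on the points of divisors.

Put $\alpha=g^{-1}F$. On $C_b$, the permutation $F$ is induced by the Frobenius morphism. So $\alpha$ maps $C_e$ to $C_{\alpha e}$ by a morphism of degree $q$ with zero differential. Components moved by $\alpha$ contain no fixed points. Applying (W) to the other components and subtracting the boundary gives
$$\tau_g(b)\equiv\sum_{e\in E_b,\ \alpha e=e}\Bigl(1+q-\operatorname{tr}(\alpha\mid J_e[n])\Bigr)-\#\{z\in Z_b:\alpha z=z\}\pmod n. \tag{1}$$

Apply Lemma 2 to the covers $Z$, $E$, $J[n]$ and $J[n]\times_EJ[n]$ of $B$, with the projections, the addition law and the action of $g$. The right side of (1) depends only on $q\bmod n$ and the isomorphism class of the resulting structure. By (a) and (c), it is Frobenian. ∎

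**Lemma 4.** *If $X\to B$ is elementary and $\varphi$ is continuous on $X$, then $\Sigma_{X/B}\,\varphi$ is continuous on $B$.*

*Proof.* Fix $n$. Choose a $G$-cover $Y\to X$ and a class function $c\colon G\to\mathbb Z$ such that $\psi(x)=c(\mathrm{Fr}_x)$ satisfies $\psi\equiv\varphi\pmod n$. We claim that
$$|G|\cdot\Sigma_{X/B}\,\psi=\sum_{g\in G}c(g)\,\tau_g. \tag{2}$$

At $b\in B(\mathbb F_q)$, the right side counts the pairs $(y,g)\in Y_b\times G$ with $Fy=gy$, each with weight $c(g)$. The image in $X$ of such a $y$ is fixed by $F$, so it is an $\mathbb F_q$-point above $b$. Conversely, each such point $x$ has $|G|$ preimages $y$. Each of them occurs in exactly one pair, with weight $c(\mathrm{Fr}_x)$. This proves (2).

By Lemma 3, the right side of (2) is continuous. By (b), so is $\Sigma_{X/B}\,\psi$. Since $\Sigma_{X/B}\,\varphi\equiv\Sigma_{X/B}\,\psi\pmod n$, the function $\Sigma_{X/B}\,\varphi\bmod n$ is Frobenian. ∎

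The cover $Y$ changes with $n$, but Lemma 3 holds for every $Y$ without shrinking $B$. This is why the exceptional set in Theorem 1 will be finite.

## 5. Summation over arbitrary schemes

**Proposition 5.** *Let $X$ be an $\mathfrak o$-scheme of finite type and let $\varphi$ be continuous on $X$. Then $\Sigma_{X/\mathfrak o}\,\varphi$ is continuous on $\operatorname{Spec}\mathfrak o[1/N]$ for some integer $N\ge1$.*

*Proof.* We use induction on the dimension $d$ of the generic fibre $X_k$. If $X_k$ is empty, then $X[1/N]$ is empty for some $N$, and the sum is zero there.

Let $d\ge0$. For a closed subscheme $X'\subset X$, the sum over $X$ is the sum over $X'$ plus the sum over $X\setminus X'$. By (a) and induction, we may discard any closed subset whose generic fibre is empty or has dimension less than $d$. Pass to the reduced scheme, discard the smaller components and the intersections of components, and treat the remaining pieces separately. We may then assume that $X$ is integral, and we may replace it by any nonempty open subset.

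The function field of $X$ is a finite separable extension of $k(t_1,\dots,t_d)$. After shrinking $X$, we may therefore assume that it is a cover of a nonempty open subset $U\subset\mathbb A^d_{\mathfrak o}$. We may shrink $U$ further, replacing $X$ by the preimage.

If $d=0$, take $U=\operatorname{Spec}\mathfrak o[1/N]$ and apply Lemma 4 for type 0.

If $d\ge1$, choose a nonzero $H\in\mathfrak o[t_1,\dots,t_d]$ with $\{H\neq0\}\subset U$. Put $K=k(t_1,\dots,t_{d-1})$ and $t=t_d$. Let $h$ be the product of the distinct monic irreducible factors of $H$ in $K[t]$. In $K[t]$, the polynomial $H$ divides a power of $h$, and $(h,h')=(1)$ because $K$ has characteristic $0$.

Choose a nonzero $a\in\mathfrak o[t_1,\dots,t_{d-1}]$, divisible by $\ell$, that clears the denominators in $h$ and in these two relations. The ring
$$A=\mathfrak o[t_1,\dots,t_{d-1},1/a]$$
is a regular domain, and $\operatorname{Spec}A[t,1/h]\subset U$. Shrink $U$ to this subset and put $B=\operatorname{Spec}A$. Then $X\to B$ is elementary of type 1, so $\Sigma_{X/B}\,\varphi$ is continuous by Lemma 4. Finally,
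$$\Sigma_{X/\mathfrak o}\,\varphi=\Sigma_{B/\mathfrak o}\bigl(\Sigma_{X/B}\,\varphi\bigr),$$
and the induction hypothesis applies because $\dim B_k=d-1$. ∎

## 6. Proof of Theorem 1

Write each $W_i$ in lowest terms over $\mathbb Z[T_0,\mathbf T]$, and let $\Delta$ be the product of the denominators. By the regularity hypothesis, $\Delta(q,\mathbf T)\ne0$ for every integer $q>1$. Multiply by $\Delta$ and treat the coefficients of the finitely many monomials in $\mathbf T$ separately. This reduces the theorem to the case $W_i\in\mathbb Z[T_0]$.

An $\mathbb F_q$-point of $\operatorname{Spec}\mathfrak o$ identifies $\mathbb F_q$, as an $\mathfrak o$-algebra, with some $\mathfrak K_v^{(f)}$. Every pair $(v,f)$ arises in this way. At such a point, the function
$$\Phi=\sum_{i=1}^r W_i(q)\cdot\Sigma_{V_i/\mathfrak o}\,1$$
takes the value $\sum_i\#V_i(\mathfrak K_v^{(f)})\,W_i(q_v^f)$. By Proposition 5, (a) and (c), there is an $N$ such that $\Phi$ is continuous on $\operatorname{Spec}\mathfrak o[1/N]$. Let $S$ be the set of places dividing $N$.

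Fix $n$. There are a $G$-cover of $\operatorname{Spec}\mathfrak o[1/N]$ and a class function $c\colon G\to\mathbb Z/n$ such that $\Phi(x)\bmod n=c(\mathrm{Fr}_x)$ for all $x$. Replace the cover by a connected component and $G$ by its stabiliser. Then $G$ is the Galois group of a finite extension of $k$ unramified outside $S$.

By Chebotarev's theorem, each conjugacy class of $G$ is the Frobenius class of a set of places of positive density. This set meets $P\setminus S$, so the hypothesis forces $c=0$.

Thus every value of $\Phi$ on $\operatorname{Spec}\mathfrak o[1/N]$ is divisible by every power of $\ell$, and so is zero. This is the required identity for all $v\notin S$ and all $f\ge1$. ∎
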